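\documentclass[1p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\M}{{\rm M}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Kazhdan-Lusztig expansions of deformed Macdonald polynomials\\ of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Gier, Lascoux and Sorrell expanded one deformed Macdonald polynomial, the maximal one of a two-row rectangle, in the Kazhdan-Lusztig basis. We expand every member of the deformed basis, for every shape. The coefficients are values of the Kazhdan-Lusztig elements of the conjugate shape, and for two-row rectangles they are explicit products of $t$-numbers. For the maximal polynomial of any shape we show that the coefficients have degree at most one in each deformation variable and alternate in sign at the undeformed point. They are all nonzero precisely when the row lengths differ by at most one.
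\end{abstract}

\end{frontmatter}

\section{Introduction}
An irreducible module of the Hecke algebra of the symmetric group can be generated from a product of $t$-Vandermonde determinants, one for each row of its shape. The Kazhdan-Lusztig (KL) basis \cite{KL79} and Young's seminormal basis \cite{Hoefsmit} then become two families of polynomials. For rectangular shapes the second family consists of specialised nonsymmetric Macdonald polynomials \cite{KP,KT}. De Gier, Lascoux and Sorrell \cite{GLS} deformed this family for the shape $(n,n)$ by freeing the spectral parameters of one row. Their Theorem~2 expands its maximal member: every KL element occurs, and the coefficients are squarefree monomials in the deformation variables, found by a recursion on ribbons. This proved a sum rule conjectured in \cite{GierP}.

We remove the restriction to the maximal polynomial and the restriction to two rows. Theorem~\ref{th:eval} gives the whole deformed transition matrix for any shape: an entry is a KL element of the conjugate shape, evaluated at a spectral vector and divided by an explicit product. For the shape $(n,n)$ this becomes a closed product formula for every entry, Theorem~\ref{th:tworow}. Theorem~\ref{th:max} returns to the maximal polynomial, now with any number of rows. The bound on the degrees persists and monomiality does not. Every KL element occurs if and only if the longest and the shortest row differ by at most one, so in particular for all rectangles. We also determine the signs of the undeformed coefficients of this polynomial. We have not obtained a sign rule for the whole matrix of a general shape, see Remark~\ref{re:open}.

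The explicit formulas known so far concern two rows. Blasiak \cite{Blasiak} computed a variant of the undeformed matrix by graphical calculus. The undeformed case of Theorem~\ref{th:tworow} is the matrix that Karrila, Kyt\"ol\"a and Peltola \cite{KKP} found for conformal blocks. Di Francesco and Zinn-Justin \cite{DFZJ07} expanded certain contour integrals in link patterns with product coefficients, and together with the integrals of \cite{GLS} their formula offers a second route to Theorem~\ref{th:tworow}. For general shapes the undeformed matrix is known to be triangular \cite{Blasiak,HY} and to reduce to the identity at $t=0$ and $t=\infty$ \cite{Blasiak}. The two bases were recently compared through invariant cones in \cite{GW}.

Three ideas are borrowed. The vector $\Psi$ of Section~\ref{se:eval} obeys the exchange relation of the $q$-deformed Knizhnik-Zamolodchikov equation, as in \cite{DFZJ05,KP,KT}. Its zeros are wheel conditions of the kind introduced in \cite{FJMM}. The proof that every KL element occurs adapts the sorting of products of minors of Lam, Postnikov and Pylyavskyy \cite{LPP}, which rests on work of Rhoades and Skandera \cite{RS}.

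\section{Polynomial modules of the Hecke algebra}
Let $\HH$ be the Hecke algebra of $S_N$. Its generators $T_1,\ldots,T_{N-1}$ satisfy the braid relations and $(T_i-t)(T_i+t^{-1})=0$. Scalars are rational functions of $t$ and of the powers $t^u$ of the parameters $u$ introduced below. Parameters are indeterminates, and an identity may be specialised whenever its denominators remain nonzero. As in \cite{GLS} we write
\[
[u]=\frac{t^u-t^{-u}}{t-t^{-1}},\qquad T_i(u)=T_i+\frac{t^{-u}}{[u]}=T_i(1)-\frac{[u-1]}{[u]},
\]
and let $\HH$ act on polynomials in $z_1,\ldots,z_N$ by
\begin{equation}
T_i(1)f=(tz_i-t^{-1}z_{i+1})\,\frac{f-s_if}{z_i-z_{i+1}}.
\label{eq:action}
\end{equation}
This action preserves the total degree, and does not raise the largest degree in a single variable.

A parabolic subgroup $W$ of $S_N$ cuts $1,\ldots,N$ into consecutive blocks. Call $f$ \emph{$W$-invariant} if $T_if=tf$ for all $s_i\in W$, and put
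\[
\Delta_W=\prod_{i<j\text{ in one block}}(tz_i-t^{-1}z_j).
\]
By \eqref{eq:action}, $f$ is $W$-invariant exactly when $f/\Delta_W$ is symmetric in each block. A symmetric denominator cannot contain $tz_i-t^{-1}z_j$ without containing $tz_j-t^{-1}z_i$, so every $W$-invariant polynomial is divisible by $\Delta_W$. We shall also use Young's rule: if $W$ has block sizes $\kappa$, the $W$-invariants in the irreducible module of shape $\nu$ have dimension equal to the Kostka number $K_{\nu\kappa}$.

Fix a partition $\nu=(\nu_0\geq\cdots\geq\nu_{k-1}>0)$ of $N$, with conjugate $\nu'$. Rows and columns are numbered from $0$. Let $Y_\nu$ be the set of Yamanouchi words of weight $\nu$: the letter $r$ occurs $\nu_r$ times, and no right factor has more letters $r+1$ than letters $r$. The dual of $w\in Y_\nu$ is the word $w'\in Y_{\nu'}$ given by $w'_i=\#\{j>i: w_j=w_i\}$. Place $i$ of $w$ stands for the box $(w_i,w'_i)$ of $\nu$, so that $w$, read from the right, is a standard tableau.

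For any word let $\ell(w)=\#\{i<j:w_i<w_j\}$. We write $\wmin$ for the weakly decreasing word of $Y_\nu$, and $\wmax$ for the word whose dual is weakly decreasing. Thus $\wmax$ lists the columns from last to first, each from bottom to top. The sum $\ell(w)+\ell(w')$ counts the pairs of boxes in which one lies strictly north-east of the other, and hence equals $\ell(\wmax)$. A \emph{step} is a move $w\to s_iw$ inside $Y_\nu$ with $w_i>w_{i+1}$. It exchanges two boxes and raises $\ell$ by one. Every word of $Y_\nu$ lies on a chain of steps from $\wmin$ to $\wmax$.

\begin{example}
For $\nu=(2,2,2)$ the words are $\wmin=221100$, $221010$, $212100$, $212010$ and $\wmax=210210$. The dual of the last one is $111000$.
\end{example}

\subsection{Kazhdan-Lusztig basis}
Let $C_\sigma\in T_\sigma+\sum_{\pi<\sigma}t^{-1}\mathbb{Z}[t^{-1}]\,T_\pi$ be the bar invariant element that is called $C'_\sigma$ in \cite{KL79}. Let $S_\nu$ be the stabiliser of $\wmin$, let $\omega$ be its longest element, and put
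\[
\Delta_\nu=\Delta_{S_\nu},\qquad V_\nu=\HH\Delta_\nu .
\]
For a rearrangement $a$ of $\wmin$, let $d_a$ be the shortest permutation carrying $\wmin$ to $a$. Its length is $\ell(a)$. The elements $C_{d_a\omega}$ form a basis of the induced module $\HH C_\omega$, and we define $\KL_a$ as the image of $C_{d_a\omega}$ under the homomorphism $\HH C_\omega\to V_\nu$, $C_\omega\mapsto\Delta_\nu$. We need the following known facts. For the first three see \cite{KL79} and \cite[Chapter 6]{BB}.

\begin{itemize}
\item[(K1)] The permutations $d_w\omega$ with $w\in Y_\nu$ form a left cell. The remaining $C_{d_a\omega}$ span a submodule of $\HH C_\omega$, and the quotient is irreducible of shape $\nu$.
\end{itemize}
Every constituent of this submodule has a shape $\kappa$ that strictly dominates $\nu$. Such a shape cannot occur in $V_\nu$, because its $S_\kappa$-invariant would be divisible by $\Delta_\kappa$, whose degree exceeds that of $\Delta_\nu$. Hence $V_\nu$ is the cell module: $\KL_a=0$ for $a\notin Y_\nu$, and the $\KL_w$ with $w\in Y_\nu$ are a basis (compare \cite{KiriL}).
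\begin{itemize}
\item[(K2)] There are integers $\mu(x,v)=\mu(v,x)$, zero unless $\ell(x)-\ell(v)$ is odd, such that
\[
T_i(1)\,\KL_v=\begin{cases}[2]\,\KL_v & \text{if } v_i\leq v_{i+1},\\[1mm]
\sum_{x\in Y_\nu,\ x_i\leq x_{i+1}}\mu(x,v)\,\KL_x & \text{if } v_i>v_{i+1}.\end{cases}
\]
\item[(K3)] Dual words satisfy $\mu(x',v')=\mu(x,v)$.
\item[(K4)] The structure constants of the basis $C_\sigma$ lie in $\mathbb{N}[t,t^{-1}]$, see e.g.\ \cite{EW}.
\end{itemize}
To obtain (K3) in our notation, reverse the order of the places. The insertion tableau of $d_w\omega$ is then the transpose of the tableau of $w$. Right multiplication by the longest element of $S_N$ transposes insertion tableaux and preserves $\mu$ \cite[Corollary 3.2]{KL79}, and inside a left cell $\mu$ depends only on the insertion tableaux.

Define a nondegenerate pairing of $V_\nu$ with $V_{\nu'}$ by $(\KL_v,\KL_{x'})=(-1)^{\ell(v')}\delta_{v,x}$. It satisfies
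\begin{equation}
(T_i(1)f,g)+(f,T_i(1)g)=[2]\,(f,g).
\label{eq:pairing}
\end{equation}
Indeed, $v_i\leq v_{i+1}$ is equivalent to $v'_i>v'_{i+1}$. Take $f=\KL_v$ and $g=\KL_{x'}$. If $x=v$, one term on the left is $[2](f,g)$ and the other is zero. If $x\neq v$, both terms vanish unless $v_i>v_{i+1}$ and $x_i\leq x_{i+1}$, and in that case they cancel by (K3) and the parity condition in (K2).

\subsection{Deformed Young basis}
Let $k\geq2$ and $m=\nu_{k-1}$. We attach to the box $(r,c)$ the spectral parameter
\begin{equation}
\xi(r,c)=\begin{cases}c-r-\beta_r & \text{if } r\leq k-2,\\
c-(k-2)-u_{m-1-c} & \text{if } r=k-1,\end{cases}
\label{eq:spectral}
\end{equation}
with $\beta_0=0$. The boxes of the last row therefore have independent parameters $u_0,\ldots,u_{m-1}$, while the other rows slide rigidly. The spectral vector $\xi^w$ of $w\in Y_\nu$ has the entries $\xi^w_i=\xi(w_i,w'_i)$. The deformed M polynomials are defined by
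\[
\M_{\wmin}=\Delta_\nu,\qquad \M_{s_iw}=T_i(\xi^w_{i+1}-\xi^w_i)\,\M_w\quad\text{for each step } w\to s_iw .
\]
The Yang-Baxter equation makes the result independent of the chain of steps. The operator that produces $\M_w$ is $T_{d_w}$ plus shorter terms, so
\begin{equation}
\M_w=\KL_w+\text{a combination of the $\KL_v$ with $\ell(v)<\ell(w)$}.
\label{eq:triang}
\end{equation}
At the \emph{undeformed point} $\beta_r=0$, $u_p=1$ the parameters \eqref{eq:spectral} are the contents of the boxes, and the $\M_w$ are Young's basis. For $\nu=(n,n)$ they are the deformed Macdonald polynomials of \cite{GLS}, and do not depend on $u_0$.

\section{Transition matrices}
\subsection{An evaluation formula}
\label{se:eval}
For a vector $\xi$ we denote by $t^{-2\xi}$ the point $z_i=t^{-2\xi_i}$.

\begin{theorem}
\label{th:eval}
For every shape $\nu$ and every $w\in Y_\nu$,
\[
\M_w=\frac{1}{Z_w}\sum_{v\in Y_\nu}(-1)^{\ell(v')}\,\KL_{v'}\big(t^{-2\xi^w}\big)\ \KL_v,
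\]
where
\[
Z_w=\Delta_{\nu'}\big(t^{-2\xi^{\wmax}}\big)\prod_{\substack{i<j\\ w'_i<w'_j}}\frac{[\xi^w_j-\xi^w_i+1]}{[\xi^w_j-\xi^w_i]}.
\]
\end{theorem}

\begin{remark}
At the undeformed point $Z_w$ is finite and nonzero. The theorem is there closely related to the known vanishing of Young basis polynomials at the content points of the other tableaux, see \cite{CDL}. The deformed polynomials are in general not eigenvectors of the Jucys-Murphy elements, and our proof does not use those elements.
\end{remark}

\begin{example}[$\nu=(2,1)$]
The words $100$ and $010$ are dual to each other, and
\[
\KL_{100}=tz_2-t^{-1}z_3,\qquad \KL_{010}=-t\,(tz_1-t^{-1}z_2).
\]
With $u=u_0$ we have $\xi^{010}=(1,-u,0)$. The theorem gives
\[
\M_{010}=\KL_{010}+\frac{1-t^{2u}}{t^{2u+1}-t^{-1}}\,\KL_{100}=\KL_{010}-\frac{[u]}{[u+1]}\,\KL_{100},
\]
which is indeed $T_1(u+1)\KL_{100}$.
\end{example}

For an arbitrary vector $\xi$ consider
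\[
\Psi(\xi)=\sum_{v\in Y_\nu}(-1)^{\ell(v')}\,\KL_{v'}(t^{-2\xi})\,\KL_v\ \in V_\nu .
\]
This element is characterised by $(\Psi(\xi),g)=g(t^{-2\xi})$ for all $g\in V_{\nu'}$.

\begin{lemma}
\label{le:exchange}
If $u=\xi_{i+1}-\xi_i\neq0$, then
\[
T_i(u)\,\Psi(\xi)=\frac{[u+1]}{[u]}\,\Psi(s_i\xi).
\]
In particular $T_i\Psi(\xi)=t\,\Psi(\xi)$ when $\xi_{i+1}=\xi_i-1$.
\end{lemma}
\begin{proof}
By \eqref{eq:action},
\[
(T_i(1)g)(t^{-2\xi})=\frac{[u+1]}{[u]}\Big(g(t^{-2\xi})-g(t^{-2s_i\xi})\Big).
\]
Since $[2][u]=[u-1]+[u+1]$, equation \eqref{eq:pairing} gives
\[
(T_i(u)\Psi(\xi),g)=\frac{[u+1]}{[u]}\,g(t^{-2\xi})-(T_i(1)g)(t^{-2\xi})=\frac{[u+1]}{[u]}\,g(t^{-2s_i\xi}).
\]
The last assertion is the case $u=-1$, as $T_i(-1)=T_i-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eval}]
In $\xi^{\wmin}$ the entries decrease by one along each of the blocks belonging to the rows $0,\ldots,k-2$. By Lemma~\ref{le:exchange}, $\Psi(\xi^{\wmin})$ is invariant under the parabolic subgroup that permutes these blocks internally and fixes the other places. The block sizes of this subgroup are $\kappa=(\nu_0,\ldots,\nu_{k-2},1^m)$, and $K_{\nu\kappa}=1$. Hence $\Psi(\xi^{\wmin})$ is a multiple of $\Delta_\nu$, whatever the parameters of the last row may be.

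Applying Lemma~\ref{le:exchange} along the steps, we find scalars $Z_w$ such that
\[
\Psi(\xi^w)=Z_w\M_w,\qquad Z_w=\frac{[\xi^w_{i+1}-\xi^w_i+1]}{[\xi^w_{i+1}-\xi^w_i]}\,Z_{s_iw}\quad\text{for each step } w\to s_iw.
\]
A chain of steps from $w$ to $\wmax$ exchanges each pair of boxes with $i<j$ and $w'_i<w'_j$ exactly once, and exchanges no other pair. Finally, by \eqref{eq:triang}, $Z_{\wmax}$ is the coefficient of $\KL_{\wmax}$ in $\Psi(\xi^{\wmax})$, which is $\Delta_{\nu'}(t^{-2\xi^{\wmax}})$. So $Z_w$ is the stated nonzero product.
\end{proof}

\subsection{A product formula for two rows}
Let $\nu=(n,n)$. Reading $1$ and $0$ as opening and closing brackets turns $v\in Y_\nu$ into a noncrossing matching. We call its pairs $(i,j)$, $i<j$, the \emph{arcs} of $v$.

Fix $w\in Y_\nu$. Its letters $1$ stand at the places $\lambda_p+p+1$ for $0\leq p\leq n-1$, where $\lambda$ is the partition that labels $\M_w$ in \cite{GLS}. Put
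\[
\gamma_i=\begin{cases}u_p+p-\lambda_p & \text{if } i=\lambda_p+p+1,\\ 0&\text{if } w_i=0,\end{cases}
\qquad\qquad \delta(i,j)=\sum_{i<l<j}\Big(w_l-\frac12\Big).
\]
The nonzero $\gamma_i$ are the numbers called $v_p$ in \cite{GLS}, and $\delta(i,j)$ is an integer when $(i,j)$ is an arc of some word.

\begin{theorem}
\label{th:tworow}
For all $v,w\in Y_{(n,n)}$, the coefficient of $\KL_v$ in $\M_w$ is
\[
\prod_{(i,j)\text{ \rm arc of }v}\frac{[\,\delta(i,j)+w_i+\gamma_i-\gamma_j\,]}{[\gamma_i+1]\,[\gamma_j+1]} .
\]
\end{theorem}

\begin{example}[$n=3$]
For $w=101100$ we have $\gamma_3=u_1$ and $\gamma_4=u_2+1$, and
\[
T_2(u_1+1)T_3(u_2+2)\,\Delta_\nu=\KL_{101100}-\frac{[u_1]}{[u_1+1]}\,\KL_{110100}+\frac{[u_1-u_2]}{[u_1+1][u_2+2]}\,\KL_{111000}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:tworow}]
If $(i,i+1)$ is not an arc of $x$, let $e_ix$ be the matching obtained by joining $i$ to $i+1$, and their former partners to each other. For $x_i\leq x_{i+1}$ and $v_i>v_{i+1}$ it is known that $\mu(x,v)$ equals $1$ if $v=e_ix$, and $0$ otherwise \cite{KiriL,GierP}. By (K2) and (K3) this means that $T_i(1)\KL_{x'}=\KL_{(e_ix)'}$. We claim that
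\begin{equation}
(-1)^{\ell(v')}\,\KL_{v'}=P_v:=\prod_{(i,j)\text{ arc of }v}\Big(t^{(j-i+1)/2}z_i-t^{-(j-i+1)/2}z_j\Big).
\label{eq:arcs}
\end{equation}
For $v=\wmax=1010\cdots10$ both sides are $\Delta_{\nu'}$. Otherwise choose a step $v\to x=s_iv$. Then $v=e_ix$, and $x$ has arcs $(h,i)$ and $(i+1,j)$ where $v$ has $(i,i+1)$ and $(h,j)$. The identity
\[
T_i(1)\,(t^az_h-t^{-a}z_i)(t^bz_{i+1}-t^{-b}z_j)=-(tz_i-t^{-1}z_{i+1})(t^{a+b}z_h-t^{-a-b}z_j)
\]
shows that $T_i(1)P_x=-P_v$. So \eqref{eq:arcs} follows by induction on $\ell(v')$.

Write $\xi=\xi^w$. By Theorem~\ref{th:eval} and \eqref{eq:triang}, the required coefficient is $P_v(t^{-2\xi})/P_w(t^{-2\xi})$. An arc $(i,j)$ with $a=(j-i+1)/2$ contributes
\[
(t-t^{-1})\,t^{-\xi_i-\xi_j}\,[\xi_j-\xi_i+a],
\]
and the product of the prefactors is the same for all matchings. Let $r_i$ be the number of zeros of $w$ before place $i$. Then $\xi_i=n-1-r_i-\gamma_i$ and $r_j-r_i=a-w_i-\delta(i,j)$, so that
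\[
\xi_j-\xi_i+a=\delta(i,j)+w_i+\gamma_i-\gamma_j .
\]
For an arc of $w$ itself this equals $\gamma_i+1$, while $\gamma_j=0$. The denominator is therefore $\prod_{i=1}^{2n}[\gamma_i+1]$.
\end{proof}

\begin{cor}
\label{co:tworow}
Let $v,w\in Y_{(n,n)}$.
\begin{itemize}
\item[(i)] $\KL_v$ occurs in the deformed polynomial $\M_w$ if and only if, for every arc $(i,j)$ of $v$, the factor $w_i\cdots w_j$ has at least as many ones as zeros.
\item[(ii)] The coefficient of $\KL_v$ in $\M_{\wmax}$ is the product of $y_p=-[u_p]/[u_p+1]$ over all $p$ with $v_{2p+1}=0$.
\item[(iii)] At the undeformed point the coefficient of $\KL_v$ in $\M_w$ vanishes unless $w_i\neq w_j$ for all arcs of $v$. In that case it is the product of $-[\gamma_j]/[\gamma_j+1]$ over the arcs with $w_i=0$.
\end{itemize}
\end{cor}
\begin{proof}
(i) A factor vanishes identically exactly when $w_i=w_j=0$ and $\delta(i,j)=0$. Such an arc violates the condition. Conversely, an innermost arc violating the condition has $\delta(i,j)\geq0$, which forces $w_i=w_j=0$ and $\delta(i,j)=0$.

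(ii) Here every arc has $\delta(i,j)=0$ and exactly one odd end $2p+1$, with $\gamma_{2p+1}=u_p$. The arc contributes $1$ if this is its left end, and $y_p$ if it is its right end.

(iii) An innermost arc with $w_i=w_j$ has $\delta(i,j)=0$. Its factor vanishes, because $\gamma_j=\gamma_i+1$ when both letters are $1$. If there is no such arc, every $\delta(i,j)$ is zero and the formula follows.
\end{proof}

Part (ii) solves the recursion of \cite[Theorem 2]{GLS} in closed form. For instance, the word $11111001100000$ has zeros at the odd places $7$, $11$ and $13$, which gives the coefficient $y_3y_5y_6$ computed in that paper. Part (iii) is the matrix of \cite{KKP}.

\section{The maximal polynomial}
We return to an arbitrary shape with $k\geq 2$ rows, and set $\beta_r=0$ in this section. The deformation variables are
\[
y_p=-\frac{[u_p]}{[u_p+k-1]},\qquad 0\leq p\leq m-1 .
\]
For $k=2$ they are those of \cite{GLS}. We write $[\nu']!=\prod_c[1][2]\cdots[\nu'_c]$.

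\begin{theorem}
\label{th:max}
Let $\M_{\wmax}=\sum_{v\in Y_\nu}c_v\,\KL_v$.
\begin{itemize}
\item[(i)] Each $c_v$ is a polynomial in $y_0,\ldots,y_{m-1}$ over $\mathbb{Q}(t)$, of degree at most one in each variable.
\item[(ii)] At the undeformed point, $c_v=(-1)^{\ell(\wmax)-\ell(v)}\,h_v/[\nu']!$ with $h_v\in\mathbb{N}[t,t^{-1}]$.
\item[(iii)] If $\nu_0-\nu_{k-1}\leq1$, every $c_v$ is nonzero, even at the undeformed point. If $\nu_0-\nu_{k-1}\geq2$, some $c_v$ vanishes identically.
\end{itemize}
\end{theorem}

The following example shows that the coefficients need not be monomials once there are three rows.

\begin{example}[$\nu=(2,2,2)$]
Here $\M_{210210}=T_3(u_1+2)T_2(u_1+1)T_4(2)\,\Delta_\nu$ and $y_1=-[u_1]/[u_1+2]$. Multiplying out gives
\[
\M_{210210}=\KL_{210210}-\frac{1-y_1}{[2]}\,\KL_{212010}+\frac{1-y_1}{[2]^2}\,\KL_{212100}-y_1\,\KL_{221010}-\frac{1-y_1}{[2]}\,\KL_{221100}.
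\]
\end{example}

In the proof we abbreviate $\xi=\xi^{\wmax}$. By Theorem~\ref{th:eval},
\begin{equation}
c_v=(-1)^{\ell(v')}\,\frac{\KL_{v'}(t^{-2\xi})}{\Delta_{\nu'}(t^{-2\xi})}.
\label{eq:cv}
\end{equation}

\subsection{Degrees and signs}
A \emph{string} in a vector is a subsequence, not necessarily at consecutive places, of the form $a,a-1,a-2,\ldots$. In a spectral vector each undeformed row is a string.

\begin{lemma}
\label{le:wheel}
If a vector $\eta$ contains $r$ disjoint strings of total length greater than $\nu_0+\cdots+\nu_{r-1}$, then $\Psi(\eta)=0$.
\end{lemma}
\begin{proof}
Regard the other entries as strings of length one. As $\Psi(\eta)$ is a polynomial in $t^{-2\eta}$, we may assume that the first entries of the strings are independent indeterminates. By Lemma~\ref{le:exchange}, exchanging adjacent entries of different strings then does not affect whether $\Psi$ vanishes. So we may assume that each string fills a block of consecutive places. Now $\Psi(\eta)$ is invariant under a parabolic subgroup whose block sizes $\kappa$ are not dominated by $\nu$, and $K_{\nu\kappa}=0$.
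\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max} (i)]
Let $z$ be the variable at the place of the box $(k-1,c)$, and let $p=m-1-c$. All elements of $V_{\nu'}$ have degree at most $k-1$ in $z$, since $\Delta_{\nu'}$ has degree at most $k-1$ in every variable. The factors of the denominator of \eqref{eq:cv} that involve $z$ are
\[
tz-t^{-1-2(c-r)},\qquad 0\leq r\leq k-2 .
\]
Suppose that $r\geq1$, and put $\xi(k-1,c)=c-r+1$, so that the $r$th factor vanishes. The boxes $(r-1,d)$ with $d>c$, followed by $(k-1,c)$ and then by the boxes $(r,d)$ with $d\leq c$, form a string of length $\nu_{r-1}+1$. Together with the rows $0,\ldots,r-2$ it satisfies the hypothesis of Lemma~\ref{le:wheel}, whatever the other parameters of the last row are. So the numerator of \eqref{eq:cv} is divisible by all factors with $r\geq1$, for all $c$.

After these factors are cancelled, the numerator has degree at most one in each variable $z$, and the denominator is a constant multiple of the product of the factors $tz-t^{-1-2c}$. The variable $y_p$ is a nonconstant fractional linear function of $z$ with this same denominator, and the claim follows.
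\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max} (ii)]
Take all $u_p=1$ and write $\M=\M_{\wmax}$. If $s_i\in S_{\nu'}$, the places $i$ and $i+1$ of $\wmax$ hold boxes $(r+1,c)$ and $(r,c)$. In $s_i\xi$ the boxes $(r,d)$ with $d\geq c$, followed by the boxes $(r+1,d)$ with $d\leq c$, form a string of length $\nu_r+1$. Adding the rows $0,\ldots,r-1$ we get $\Psi(s_i\xi)=0$, and so $T_i(1)\M=0$ by Lemma~\ref{le:exchange}. By \eqref{eq:pairing} this says that $(\M,T_ig)=t\,(\M,g)$.

Let $\omega'$ be the longest element of $S_{\nu'}$. Since $C_{\omega'}=\sum_{\sigma\in S_{\nu'}}t^{\ell(\sigma)-\ell(\omega')}T_\sigma$, it follows that
\[
(\M,C_{\omega'}g)=[\nu']!\,(\M,g).
\]
The image of $C_{\omega'}$ consists of $S_{\nu'}$-invariants, and in $V_{\nu'}$ these are the multiples of $\Delta_{\nu'}$. Thus
\begin{equation}
C_{\omega'}\,\KL_{v'}=h_v\,\Delta_{\nu'},
\label{eq:hv}
\end{equation}
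and $h_v\in\mathbb{N}[t,t^{-1}]$ by (K4). Finally $(\M,\Delta_{\nu'})=c_{\wmax}=1$, so
\[
c_v=(-1)^{\ell(v')}(\M,\KL_{v'})=(-1)^{\ell(v')}\,h_v/[\nu']! . \qedhere
\]
\end{proof}

\subsection{Occurrence of all KL elements}
\label{se:support}
To see that $h_v\neq0$ we set $t=1$. The KL elements have coefficients in $\mathbb{Z}[t,t^{-1}]$, and the argument after (K1) shows that they remain a basis of the module generated by $\Delta_\nu$. Now $T_i$ acts as $-s_i$, and \eqref{eq:pairing} becomes
\begin{equation}
(f,T_\sigma g)=(\sigma^{-1}f,g),
\label{eq:pairingone}
\end{equation}
where $\sigma$ permutes the variables. For any rearrangement $a$ of $\wmin$ consider the Specht polynomial
\[
D_a=\prod_{i<j,\ a_i=a_j}(z_i-z_j)=d_a\Delta_\nu=(-1)^{\ell(a)}\,T_{d_a}\Delta_\nu .
\]
We expand it as
\[
D_a=\sum_{v\in Y_\nu}m_{a,v}\,L_v,\qquad L_v=(-1)^{\ell(v)}\,\KL_v\big|_{t=1}.
\]
Then $m_{a,v}=(-1)^{\ell(\wmax)}(D_a,\KL_{v'})$, and $m_{v,v}=1$ by triangularity.

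\begin{prop}
\label{pr:sort}
If $\nu_0-\nu_{k-1}\leq1$, then $0\leq m_{a,v}\leq m_{\wmax,v}$ for all $a$ and $v$.
\end{prop}

We prove Proposition~\ref{pr:sort} in \ref{ap:sort}.

\begin{proof}[Proof of Theorem~\ref{th:max} (iii)]
Let $\nu_0-\nu_{k-1}\leq1$. A permutation $\sigma\in S_{\nu'}$ keeps equal letters of $\wmax$ in their order, so $\sigma D_{\wmax}=D_{\sigma\wmax}$. Pair \eqref{eq:hv} at $t=1$ with $D_{\wmax}$. By \eqref{eq:pairingone} and Proposition~\ref{pr:sort},
\[
h_v(1)=\sum_{\sigma\in S_{\nu'}}m_{\sigma\wmax,v}\ \geq\ m_{\wmax,v}\ \geq\ m_{v,v}=1 .
\]
Hence $c_v\neq0$ by (ii).

Now let $\nu_0-\nu_{k-1}\geq2$, with $t$ generic again. Let $W$ be a parabolic subgroup with block sizes $\nu'$, ordered so that the first block is $\{1,\ldots,k\}$. The $W$-invariants of $V_{\nu'}$ form a line, which for reasons of degree is spanned by $\Delta_W$. By (K2), the solutions of $T_if=tf$ are spanned by a subset of the KL basis, and therefore so are the $W$-invariants. Thus some $\KL_{v'}$ is a multiple of $\Delta_W$.

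Let $q\leq p$ be the lengths of the last two columns of $\nu$. By hypothesis $p\leq k-1$. The places $1$ and $p+1$ of $\wmax$ hold the last two boxes of row $q-1$, which is not the last row. Hence $\xi_{p+1}=\xi_1-1$, and the factor $tz_1-t^{-1}z_{p+1}$ of $\Delta_W$ vanishes at $t^{-2\xi}$. By \eqref{eq:cv}, $c_v=0$.
\end{proof}

\begin{remark}
\label{re:open}
For real $t>0$ one would like the undeformed coefficient of $\KL_v$ in $\M_w$ to be zero or of sign $(-1)^{\ell(w)-\ell(v)}$, for all shapes and all $w$. Blasiak \cite{Blasiak} already noticed indications of positivity in these matrices. Corollary~\ref{co:tworow} gives this sign rule for $\nu=(n,n)$, and Theorem~\ref{th:max} gives it for $w=\wmax$ and every shape. We have neither a proof nor a counterexample in general. For $k\geq3$ we also do not know whether $(-1)^{\ell(v')}c_v$ always has nonnegative coefficients as a polynomial in the $-y_p$.
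\end{remark}

\appendix

\section{Proof of Proposition~\ref{pr:sort}}
\label{ap:sort}
Throughout this appendix $t=1$.

\subsection{Parabolic induction}
The next lemma is standard. It is dual to the positivity of KL elements in the hybrid bases of Grojnowski and Haiman, for which see \cite{BMS}.

\begin{lemma}
\label{le:induction}
Let $W$ be a parabolic subgroup, let $\sigma\in W$, and let $d$ be the shortest element of $dW$. Then $(-1)^{\ell(d\sigma)}T_dC_\sigma$ is a nonnegative combination of the elements $(-1)^{\ell(\pi)}C_\pi$.
\end{lemma}
\begin{proof}
Identify $(-1)^{\ell(\pi)}T_\pi$ with the class of the Verma module of $\mathfrak{sl}_N$ of highest weight $-\pi^{-1}\rho-\rho$, where $\rho$ is half the sum of the positive roots. By the Kazhdan-Lusztig conjecture, proved in \cite{BeBe,BK}, $(-1)^{\ell(\pi)}C_\pi$ is the class of its simple quotient. The same theorem for the Levi subalgebra of $W$ shows that $(-1)^{\ell(d\sigma)}T_dC_\sigma$ is the class of a module parabolically induced from a simple module. The coefficients are its composition multiplicities.
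\end{proof}

Taking $W=S_\nu$, $\sigma=\omega$ and $d=d_a$, we obtain $m_{a,v}\geq0$ for every shape.

\subsection{Two rows}
\begin{lemma}
\label{le:two}
If $\nu=(n,n)$ or $\nu=(n,n-1)$, then $m_{a,v}\leq1$ and $m_{\wmax,v}=1$ for all $a$ and $v$.
\end{lemma}
\begin{proof}
Let $\nu=(n,n)$, and regard words as points $z\in\{0,1\}^{2n}$. The polynomial $P_v$ of \eqref{eq:arcs} takes the value $\delta_{v,\wmin}$ at $\wmin$. Hence $(\Delta_\nu,g)=g(\wmin)$ for all $g\in V_{\nu'}$, and \eqref{eq:pairingone} gives $(D_a,g)=\pm g(a)$. Since $m_{a,v}\geq0$, we conclude that
\[
m_{a,v}=\prod_{(i,j)\text{ arc of }v}|a_i-a_j| .
\]
This is at most $1$. It equals $1$ for the alternating word $\wmax$, because the two ends of an arc have opposite parity.

Prefixing the letter $1$ is a bijection from $Y_{(n,n-1)}$ to $Y_{(n,n)}$ that preserves $\ell$. The permutations that label the words $1v$ lie in one coset of the subgroup generated by $s_2,\ldots,s_{2n-1}$, and their components in this subgroup label the words $v$. Passing to these components preserves $\mu$, see \cite[Section 3.2]{Blasiak}. So $\KL_v\mapsto\KL_{1v}$ intertwines $T_i$ with $T_{i+1}$. It follows that $m_{a,v}=m_{1a,1v}$, which settles the second case.
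\end{proof}

\subsection{$k$ rows}
Let $\nu_0-\nu_{k-1}\leq1$. Given a rearrangement $a$ and two letters $p<q$, let $a^*$ be the word obtained by replacing the subword of $a$ on these letters with the alternating word $\cdots qpqp$ of the same length. Since $\nu_p-\nu_q\in\{0,1\}$, this is again a rearrangement of $\wmin$. We claim that
\begin{equation}
m_{a,v}\leq m_{a^*,v}\qquad\text{for all } v.
\label{eq:sort}
\end{equation}

Permuting letters of equal multiplicity changes neither $D_a$ nor $D_{a^*}$. As the multiplicities take at most two values, we may assume that $q=p+1$. Let $W$ be obtained from $S_\nu$ by merging the adjacent blocks of the letters $q$ and $p$. The permutations $d_a$ and $d_{a^*}$ lie in the same coset $dW$, where we take $d$ to be shortest. Let $F$ be the product of the Vandermonde determinants of the unmerged blocks, and let $b$ be the subword of $a$ on $q,p$, rewritten in the letters $1,0$. Applying Lemma~\ref{le:two} in the variables of the merged block gives
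\[
D_{a^*}-D_a=\sum_{x\in Y_{(\nu_p,\nu_q)}}(1-m_{b,x})\,(-1)^{\ell(d)}\,T_d\,(L_xF),\qquad 1-m_{b,x}\geq0 .
\]
Let $\sigma\in W$ be the product of the permutation that labels $x$ and the longest elements of the unmerged blocks. Then $\ell(\sigma)=\ell(x)+\ell(\omega)$, and $L_xF$ is the image in $V_\nu$ of $(-1)^{\ell(\sigma)-\ell(\omega)}C_\sigma$. Likewise $L_v$ is the image of $(-1)^{\ell(\pi)-\ell(\omega)}C_\pi$ with $\pi=d_v\omega$. By Lemma~\ref{le:induction}, every term of the sum is therefore a nonnegative combination of the $L_v$. This proves \eqref{eq:sort}.

Read from the right, $\wmax$ is the periodic word $0,1,\ldots,k-1,0,1,\ldots$, so its subword on any two letters is alternating. Suppose that $a\neq\wmax$, and let $j$ be the last place where they differ. Form $a^*$ from the two letters that $a$ and $\wmax$ have at place $j$. Then $a^*$ agrees with $\wmax$ at all places $j,\ldots,N$. After at most $N$ such moves we arrive at $\wmax$, and \eqref{eq:sort} gives $m_{a,v}\leq m_{\wmax,v}$. \qed

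\end{document}
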